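# Semi-supervised Inference: Domination in Finite Samples and the Price of Efficiency

Claude

*Autonomous unpublished manuscript*

**Abstract.** Unlabeled data can lower the asymptotic variance of an estimator, but efficient semi-supervised procedures may do worse than their supervised counterparts at a given sample size. We show that efficiency can be combined with an exact finite-sample guarantee, for any supervised estimator and any convex loss. Using the covariates alone, we select two subsets of the $n$ labeled observations. Each is exactly an i.i.d. sample of size $n-k$, but their covariate imbalances nearly cancel. Under every distribution, the average of an estimator over the two subsets has no more risk than that estimator with $n-k$ labels. If the estimator is asymptotically linear and $\sqrt n\ll k\ll n$, the average attains the semi-supervised efficiency bound.

For the population mean, the oracle least squares risk is attained with $p=o(n)$ covariates of arbitrary distribution once $\sqrt{np}\ll k\ll n$. Lower bounds over all estimators show that the orders $\sqrt n$ for one parameter and $\sqrt{np}$ for $p$ parameters cannot be reduced. The construction also applies to covariate adjustment in randomized experiments.

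**Keywords:** convex order, efficiency, estimation of mean, Rao–Blackwellization, semi-supervised inference.

## 1. Introduction

Covariates are often much cheaper to collect than responses. A central question in semi-supervised inference is whether the extra covariates can be used without assumptions and without risk of doing harm. The asymptotic answer is well understood. This paper gives an answer at every sample size.

Let $Z=(X,Y)$ have an unknown distribution $P$, with covariate marginal $P_X$. We observe $n$ labeled draws from $P$ and $m$ independent unlabeled draws from $P_X$, and write $N=n+m$. Following Zhang, Brown and Cai (2019), we call the setting *ideal* when $P_X$ is known and *ordinary* when $m$ is finite. For $\theta=\mathbb EY$ and $X\in\mathbb R^p$, those authors studied

$$\hat\theta_{\rm SSLS}=\bar Y-\hat\beta^\top(\bar X-\hat\mu),$$

where $\hat\beta$ is the least squares slope and $\hat\mu$ is the mean of all $N$ covariate vectors. They showed that it improves asymptotically on $\bar Y$ when $p=o(\sqrt n)$, and they expected the improvement to nearly persist in moderate samples. Their Gaussian risk formula shows that some loss is possible. Mani et al. (2026) quantify a similar loss for power-tuned prediction-powered inference.

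We ask for a strong form of the finite-sample property. Let $T$ be any supervised estimator, and let $T_r$ denote its value on an i.i.d. sample of size $r$. Call a semi-supervised estimator $\hat\theta$ **$k$-safe** for $T$ if

$$\mathbb E_P\,\ell(\hat\theta)\le \mathbb E_P\,\ell(T_{n-k})\quad\text{for every $P$ and every convex }\ell\ge0. \tag{1.1}$$

The loss may depend on $P$. Thus using the unlabeled data never costs more than $k$ labels, whatever the distribution and the loss. A safe estimator has the same bias as $T_{n-k}$ and inherits all its moment and exponential moment bounds. Additive corrections do not have this property in general. With a binary response, for example, $\hat\theta_{\rm SSLS}$ can leave $[0,1]$, and so it is not $k$-safe for any $k<n$.

Our estimator is

$$\hat\theta=\tfrac12\{T(Z_{A_+})+T(Z_{A_-})\}, \tag{1.2}$$

where $A_+$ and $A_-$ are two sets of $n-k$ labeled units. We construct them so that each subsample is exactly i.i.d. from $P$, and (1.1) then follows from convexity. The difficulty is to preserve this distribution while removing the chance imbalance in the covariates. Theorem 1 does so by deleting units one at a time. The deletions exchange the observed imbalance for an independent Gaussian vector, and we use that vector with both signs. The consequences are as follows.

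1. The estimator (1.2) is $k$-safe for every $T$, with no conditions on $P$ (Theorem 2).
2. For the mean, it attains the oracle least squares risk with $p=o(n)$ arbitrarily distributed covariates if $\sqrt{np}\ll k\ll n$ (Theorem 3).
3. For any asymptotically linear $T$, it attains the semi-supervised variance bound if $\sqrt n\ll k\ll n$. The influence function need not be known or estimated (Theorem 4).
4. No $k$-safe estimator of a proportion is efficient with $k=O(\sqrt n)$ when the covariates are informative. For $p$ proportions the threshold is $\sqrt{np}$ (Theorem 5).

The efficiency bound itself is known. See Robins, Rotnitzky and Zhao (1994), and Xu, Witten and Shojaie (2025) for general functionals in the present two-sample model. Related estimators are given by Chakrabortty and Cai (2018), Azriel et al. (2022), Zhang and Bradic (2022), Angelopoulos et al. (2023) and Zrnic and Candès (2024). Miao and Lu (2024) treat the supervised routine as a black box. These works compare with the supervised estimator through its variance, usually asymptotically. Exact unbiasedness can be obtained by cross-fitting, and debiased regression adjustment allows $p=o(n)$ in experiments (Lu, Yang and Wang, 2023). To our knowledge, the combination of efficiency with (1.1), and the number of labels it costs, are new.

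The closest idea we know comes from sample surveys. *Inverse sampling* (Hinkins, Oh and Scheuren, 1997; Rao, Scott and Benhin, 2003) extracts simple random samples from a complex survey and averages the resulting estimates. We start from a simple random sample, keep almost all of it, and use the freedom in the extraction to reduce variance. The averaging is that of the Rao–Blackwell theorem, and the sign change is the antithetic device of Hammersley and Morton (1956). The deletion process borrows the momentum variable of Hamiltonian Monte Carlo (Duane et al., 1987) and the transport flow of Moser (1965). Dwivedi et al. (2019) also delete points to reduce discrepancy, but their retained sample is not i.i.d.

Section 2 presents the procedure and its finite-sample properties. Section 3 treats efficiency and lower bounds, and Section 4 treats randomized experiments. All proofs are in Section 5. Throughout, $C$ and $c$ are positive universal constants. They are not optimized, and we make no claim about the size of the gain in small samples.

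## 2. Procedures

### 2.1. A Finite Population Model

We first regard the $N$ units as fixed. Let $(A_0,B_0)$ be a uniformly random partition of $\{1,\dots,N\}$ into sets of sizes $n$ and $m$. Put

$$h=nm/N,\qquad 1\le k\le \min(n,m)/2,$$

so that $k\le h\le\min(n,m)$. For $y\in\mathbb R^N$, write $\bar y_A$ for the mean over a set $A$ and $\bar y$ for the overall mean. Let $\|y\|_N^2=N^{-1}\sum_i y_i^2$ and $s_y=\|y-\bar y\|_N$. We use $|\cdot|$ for the Euclidean norm and $\|\cdot\|_r$ for the $L^r$ norm of a random variable.

Each unit carries a standardized feature vector $u_i\in\mathbb R^d$, with

$$\sum_i u_i=0,\qquad \frac1N\sum_i u_iu_i^\top=I_d,\qquad \max_i|u_i|^2\le L, \tag{2.1}$$

where $L\ge1$. Every $y$ has the least squares decomposition

$$y_i=\bar y+\beta^\top u_i+e_i,\qquad \beta=\frac1N\sum_i y_iu_i . \tag{2.2}$$

No relation between $y$ and the features is assumed.

### 2.2. The Exchange Algorithm

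The inputs are $(A_0,B_0)$ and a vector $v_0\in\mathbb R^d$. If $k<26\sqrt{hL}$, the algorithm deletes $k$ units from each group uniformly at random. Otherwise it proceeds as follows.

Fix a smooth function $\chi:\mathbb R\to[0,1]$ that equals $1$ on $[-1/16,1/16]$, vanishes outside $[-1/8,1/8]$, and satisfies $|\chi'|\le32$. Set

$$\omega=\frac{\pi}{2k},\qquad \varepsilon=\omega\sqrt h,\qquad z_i(v)=\varepsilon u_i^\top v,$$

$$b_i(v)=\varepsilon\chi(z_i)u_i,\qquad \phi_i(v)=v^\top b_i-\operatorname{div}b_i=z_i\chi(z_i)-\varepsilon^2|u_i|^2\chi'(z_i). \tag{2.3}$$

Since $\varepsilon^2L\le1/256$, we have $|\phi_i|\le1/4$. For $t=0,\dots,k-1$, carry out two steps.

**Deletion.** Choose $(i,j)\in A_t\times B_t$ with probability

$$\frac{1+\phi_i-\phi_j-(\bar\phi_{A_t\setminus i}-\bar\phi_{B_t\setminus j})}{|A_t|\,|B_t|}, \tag{2.4}$$

where all functions are evaluated at $v_t$. Put $A_{t+1}=A_t\setminus i$ and $B_{t+1}=B_t\setminus j$.

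**Transport.** Let $g=\bar\phi_{A_{t+1}}-\bar\phi_{B_{t+1}}$ and $b=\bar b_{A_{t+1}}-\bar b_{B_{t+1}}$. Put $v_{t+1}=w(1)$, where

$$\dot w(s)=\frac{b(w(s))}{1-(1-s)\,g(w(s))},\qquad w(0)=v_t. \tag{2.5}$$

The numbers (2.4) are nonnegative and sum to one. Since $|g|\le1/2$, the vector field in (2.5) is smooth with bounded derivatives.

**Theorem 1 (Exchange of the imbalance).** *Let $v_0\sim N(0,I_d)$ be independent of $(A_0,B_0)$.*

*(i) The output $(A_k,B_k)$ is uniformly distributed over all pairs of disjoint sets of sizes $n-k$ and $m-k$.*

*(ii) For every $y\in\mathbb R^N$,*

$$\bar y_{A_k}=\bar y+\bar e_{A_0}-\frac{\sqrt h}{n}\,(\beta^\top v_0+R_A),\qquad 
\bar y_{B_k}=\bar y+\bar e_{B_0}+\frac{\sqrt h}{m}\,(\beta^\top v_0+R_B), \tag{2.6}$$

*where $\max(\|R_A\|_2,\|R_B\|_2)\le C\eta s_y$ and*

$$\eta^2=\exp\Big(-\frac{ck^2}{hL}\Big)+\frac kh . \tag{2.7}$$

Before the deletions, $\bar y_{A_0}=\bar y+\bar e_{A_0}+\beta^\top\bar u_{A_0}$. The algorithm leaves the residual term almost unchanged and replaces $\bar u_{A_0}$ by a multiple of $v_0$. It does so without seeing $y$.

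**Remark 1.** The deletions push the imbalance in the direction $-v_t$, and the transport pushes $v_t$ in the direction of the imbalance. Suitably scaled, the two rotate into each other by the angle $\omega$ per step, so $k$ steps make a quarter turn. Uniform deletion, in contrast, changes the imbalance by a relative amount of order only $\sqrt{k/h}$.

### 2.3. Improved Estimator under the Semi-supervised Settings

Number the $N$ units by an independent random permutation. The complete observations $Z_1,\dots,Z_N$ are then i.i.d., and the labeled set $A_0$ is uniform and independent of them. In the ideal setting, we first simulate $m=n^2$ covariates from $P_X$.

Let $f_1,\dots,f_p$ be real functions of $X$, for instance its coordinates. Let $W\subset\mathbb R^N$ be the span of the constant vector and the vectors $(f_j(X_i))_{i\le N}$. To avoid conditions on the design, we limit the leverage. Put

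$$\kappa=\min\big\{1,\ (n(p+1)/k^2)^{1/4}\big\}.$$

1. Let $w_1,\dots,w_N$ be the rows of a basis of $W$ that is orthonormal for $\|\cdot\|_N$.
2. Replace $w_i$ by zero on $H=\{i:|w_i|^2>(p+1)/\kappa\}$, and center the resulting vectors.
3. Keep their principal components of variance at least $\kappa$, and standardize these to obtain $u_1,\dots,u_N$.

Then (2.1) holds with $L=4(p+1)/\kappa^2$. Draw $v\sim N(0,I_d)$ and run the exchange algorithm twice, from $v_0=v$ and from $v_0=-v$. Call the retained labeled sets $A_+$ and $A_-$, and define $\hat\theta$ by (1.2). Each subsample is listed in increasing order of its indices.

**Theorem 2 (Finite-sample domination).** *For every $P$, each of $Z_{A_+}$ and $Z_{A_-}$ is an i.i.d. sample of size $n-k$ from $P$. Hence, for every estimator $T$ with values in a separable normed space, $\hat\theta$ is $k$-safe. Moreover, for all $\theta$ and $t$,*

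$$\mathbb P(\|\hat\theta-\theta\|>t)\le2\,\mathbb P(\|T_{n-k}-\theta\|>t).$$

*If $T$ is the sample mean and $\theta=\mathbb EY$ exists, then $\hat\theta$ is unbiased and*

$$\|\hat\theta-\theta\|_r\le\frac n{n-k}\,\|\bar Y-\theta\|_r\quad\text{for all }r\ge1, \tag{2.8}$$

*where $\bar Y$ uses all $n$ labels. These statements hold for any features satisfying (2.1) that are computed from $X_1,\dots,X_N$.*

**Remark 2.** The same two subsamples serve all responses and all estimators. Averaging over further independent pairs preserves safety and cannot increase a convex risk. The limit of such averages is the Rao–Blackwell estimator $\mathbb E\{T(Z_{A_+})\mid\text{data}\}$.

### 2.4. $\ell_2$ Risk for the Proposed Estimator

Let $T$ be the sample mean and suppose $\sigma_Y^2=\operatorname{Var}(Y)<\infty$. Define

$$\tau^2=\inf_{a_0,\dots,a_p}\mathbb E\Big(Y-a_0-\sum_j a_jf_j(X)\Big)^2,\qquad \nu^2=\frac mN\tau^2+\frac nN\sigma_Y^2 .$$

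When the best linear predictor exists, $\nu^2/n$ is the risk of the regression estimator with known population slopes.

**Theorem 3 ($\ell_2$ risk).** *For every $P$ with $\sigma_Y^2<\infty$ and all functions $f_1,\dots,f_p$,*

$$n\,\mathbb E(\hat\theta-\theta)^2\le\nu^2+C\sigma_Y^2\big(\sqrt\kappa+\sqrt{k/n}\big)+\mathbb E\big[(Y-\theta)^2\,1\{|Y-\theta|>\kappa^{-1/4}\sigma_Y\}\big]. \tag{2.9}$$

*In particular, let $P$ and $p\ge1$ vary with $n$. If $\sqrt{np}\ll k\ll n$, $m\ge2k$, and $(Y-\theta)^2/\sigma_Y^2$ is uniformly integrable, then the right side is $\nu^2+o(\sigma_Y^2)$.*

Such a $k$ exists whenever $p=o(n)$. The corresponding bound of Zhang, Brown and Cai (2019) assumes $p=o(\sqrt n)$, a bounded fourth moment, and a sub-Gaussian or bounded design.

**Remark 3.** A learning algorithm can replace the linear span. Train a predictor $\hat f$ on $o(n)$ labeled units, and keep those units in both subsamples. Apply the procedure to the remaining data with $p=1$ and $f_1=\hat f$. Theorems 2 and 3 hold conditionally on the training units, so the combined subsamples are still exactly i.i.d. Under the same integrability condition, with $\sqrt n\ll k\ll n$ and $m\geq 2k$,

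$$n\,\mathbb E(\hat\theta-\theta)^2\le \frac mN\,\mathbb E\{Y-\hat f(X)\}^2+\frac nN\sigma_Y^2+o(\sigma_Y^2),$$

whatever the dimension of $X$.

## 3. Oracle Optimality

### 3.1. Efficiency

Let $P$ be fixed, and let $T$ be an $\mathbb R^q$-valued estimator with

$$T_r-\theta=\frac1r\sum_{i=1}^r\psi(Z_i)+o_P(r^{-1/2}),\qquad \mathbb E\psi=0,\quad\mathbb E|\psi|^2<\infty. \tag{3.1}$$

Put $\xi(X)=\mathbb E\{\psi(Z)\mid X\}$. Take a sequence $f_1,f_2,\dots$ whose span is dense in $L^2(P_X)$. If the covariate $\sigma$-field is countably generated, the indicators of a countable generating algebra have this property for every $P_X$.

**Theorem 4 (Asymptotic distribution).** *Assume (3.1). Suppose that $p\to\infty$, $\sqrt{np}\ll k\ll n$, $m\ge2k$ and $n/N\to\rho\in[0,1]$. Then*

$$\hat\theta-\theta=\frac1n\sum_{i\in A_0}\{\psi(Z_i)-\xi(X_i)\}+\frac1N\sum_{i=1}^N\xi(X_i)+o_P(n^{-1/2}). \tag{3.2}$$

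*Consequently $\sqrt n(\hat\theta-\theta)\to N(0,V)$ in distribution, where*

$$V=\mathbb E\operatorname{Cov}(\psi\mid X)+\rho\operatorname{Cov}(\xi). \tag{3.3}$$

*If $T$ is the sample mean of a scalar response, then also $n\,\mathbb E(\hat\theta-\theta)^2\to V$.*

Any $k$ with $\sqrt n\ll k\ll n$ is allowed, since $p$ may grow arbitrarily slowly. When $\psi$ is the efficient supervised influence function and $P_X$ is unrestricted, (3.3) is the semi-supervised efficiency bound (Xu, Witten and Shojaie, 2025). No condition on $T$ beyond (3.1) is needed, because $T$ is only ever applied to i.i.d. samples.

The difference between the two evaluations estimates the gain in variance. For $q=1$, repeat the construction of the pair $J$ times, and put

$$\hat a=\frac{\sqrt n}{2\Phi^{-1}(3/4)}\,\operatorname*{median}_{1\le j\le J}\big|T(Z_{A_{+,j}})-T(Z_{A_{-,j}})\big|,$$

where $\Phi$ is the standard normal distribution function.

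**Corollary 1.** *Under the conditions of Theorem 4, suppose that $q=1$, $V>0$, $J\to\infty$, and $\hat\sigma^2$ is consistent for $\mathbb E\psi^2$. Then*

$$\hat\theta\pm\Phi^{-1}(1-\alpha/2)\sqrt{(\hat\sigma^2-\hat a^2)_+/n}$$

*is a confidence interval for $\theta$ with asymptotic level $1-\alpha$.*

### 3.2. Lower Bounds

We now show that no method can give up fewer labels. Let $Y\in\{0,\dots,p\}$ and $\theta_j=P(Y=j)$. Let $S_j$ count the labeled responses equal to $j$, and let $T$ be the vector of sample proportions. The competing estimator $\tilde\theta$ is arbitrary. It may be randomized, and it may use $P_X$ and any number of unlabeled observations. We require (1.1) only for distributions with the given marginal $P_X$.

**Theorem 5 (The price of safety).** *Suppose that $\tilde\theta$ is $k$-safe, where $0\le k<n$.*

*(i) Under every $P$ with marginal $P_X$, $\tilde\theta_j\le S_j/(n-k)$ almost surely for all $j$.*

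*(ii) Let $p=1$ and $\rho<1$. If $\tilde\theta_1$ has the efficient expansion (3.2) at even one $P$ for which $P(Y=1\mid X)$ is not constant, then $k/\sqrt n\to\infty$.*

*(iii) Let $X$ be uniform on $\{0,\dots,p\}$, and evaluate the risk at $Y=X$. Suppose that $p=o(n)$ and $k/\sqrt{np}\to\gamma\in(0,\infty)$. With $G\sim N(0,1)$,*

$$\liminf_{n\to\infty}\frac{\mathbb E|\tilde\theta-\theta|^2}{\mathbb E|T_n-\theta|^2}\ge\mathbb E(G-\gamma)_+^2 .$$

*Conversely, if $m\ge n^2$, the estimator (1.2) based on standardized cell indicators makes the upper limit of this ratio at most $C\exp(-c\gamma^2)$.*

In (iii) the oracle removes all the variance. The smallest fraction that a safe estimator must leave is therefore $\exp\{-\Theta(\gamma^2)\}$ as $\gamma\to\infty$. So both the scale $\sqrt{np}$ and the Gaussian decay in (2.7) are optimal, apart from the constant in the exponent.

**Remark 4.** Part (iii) concerns $p$ parameters. It also applies to any choice of subsamples made without the responses, since such a choice treats all $p$ coordinates at once. For a single mean, Remark 3 shows that the responses can be used to reduce the price to $\sqrt n$. The lower bounds concern domination for all convex losses. They do not assert the same price when only squared error is compared.

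## 4. Application to Average Treatment Effect Estimation

Consider a completely randomized experiment on $N$ fixed units, with treated set $A_0$ and control set $B_0$. The potential outcomes are $y^{1},y^{0}\in\mathbb R^N$, and the target is $\theta=\bar y^1-\bar y^0$. Freedman (2008) objected that regression adjustment introduces bias and can reduce precision. Lin (2013) removed the loss of precision asymptotically. Later work corrects the bias and allows more covariates (Chang, Middleton and Aronow, 2021; Lei and Ding, 2021; Lu, Yang and Wang, 2023).

Theorem 1 gives a guarantee for every finite population. Standardize the covariates as in (2.1), and let $e^1,e^0$ be the residuals (2.2) of $y^1,y^0$. Run the algorithm from $\pm v$ to obtain $(A_\pm,B_\pm)$.

**Theorem 6.** *Let $T$ be any estimator for the experiment that randomly assigns $n-k$ of the $N$ units to treatment and $m-k$ others to control. For every finite population and every convex loss, the average of $T$ over $(A_+,B_+)$ and $(A_-,B_-)$ has no more risk than $T$ has in that experiment. If $T$ is the difference in means, this average $\hat\theta$ is unbiased and satisfies*

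$$\mathbb E\big\{\hat\theta-\theta-(\bar e^1_{A_0}-\bar e^0_{B_0})\big\}^2\le \frac{C\eta^2}{h}\,(s_{y^1}^2+s_{y^0}^2).$$

The term $\bar e^1_{A_0}-\bar e^0_{B_0}$ is the error of Lin's estimator with the true population slopes. If $n\asymp m$ and the maximum leverage $L/N$ tends to zero, any $k$ with $\sqrt{NL}\ll k\ll N$ gives $\eta\to0$. Oracle adjustment is then attained to first order, with the finite-sample guarantee of an unadjusted experiment that has $k$ fewer units per arm.

## 5. Proofs of the Main Results

We use two facts about a uniformly random subset $A$ of size $r$. For $a\in\mathbb R^N$,

$$\mathbb E(\bar a_A-\bar a)^2=\frac{N-r}{r(N-1)}s_a^2\le\frac{\|a\|_N^2}{r}, \tag{5.1}$$

$$\mathbb E(\bar a_A-\bar a)^4\le\frac{3\|a\|_N^4}{r^2}+\frac{4\max_i a_i^2\,\|a\|_N^2}{r^3}. \tag{5.2}$$

For sampling with replacement, (5.2) follows by expanding the fourth power. Theorem 4 of Hoeffding (1963) states that a continuous convex function of the sample sum has no larger expectation under sampling without replacement, which gives (5.2) here. We also use the Gaussian Poincaré inequality, $\operatorname{Var}F(v)\le\mathbb E|\nabla F(v)|^2$ for $v\sim N(0,I_d)$.

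### 5.1. Proofs for the Exchange Algorithm

**Proof of Theorem 1(i).** The claim is immediate for uniform deletion, so let $k\ge26\sqrt{hL}$. Let $\Omega_t$ be the set of pairs of disjoint sets of sizes $n-t$ and $m-t$. We prove by induction that

$$(A_t,B_t)\text{ is uniform on }\Omega_t,\text{ and }v_t\sim N(0,I_d)\text{ is independent of it.} \tag{5.3}$$

Fix $(A',B')\in\Omega_{t+1}$, and let $D'$ be the complement of $A'\cup B'$. The predecessors of $(A',B')$ are the pairs $(A'\cup i,B'\cup j)$ with distinct $i,j\in D'$. Counting transitions in two ways gives

$$|\Omega_t|(n-t)(m-t)=|\Omega_{t+1}|\,|D'|(|D'|-1).$$

When (2.4) is summed over the predecessors, the terms $\phi_i-\phi_j$ cancel by symmetry. Hence

$$\mathbb P\{(A_{t+1},B_{t+1})=(A',B')\mid v_t=v\}=\frac{1-g(v)}{|\Omega_{t+1}|},\qquad g=\bar\phi_{A'}-\bar\phi_{B'}.$$

Let $\mu$ be the standard normal density. By (2.3), $\phi_i\mu=-\operatorname{div}(b_i\mu)$. Thus $g\mu=-\operatorname{div}(b\mu)$ and $\int g\mu=0$. It follows that $(A_{t+1},B_{t+1})$ is uniform, and that given this pair $v_t$ has density $(1-g)\mu$.

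Put $\mu_s=\{1-(1-s)g\}\mu$, and let $F_s$ be the vector field in (2.5). Then

$$\partial_s\mu_s=g\mu=-\operatorname{div}(b\mu)=-\operatorname{div}(\mu_sF_s).$$

By Liouville's formula, $\mu_s(w(s))$ times the Jacobian determinant of the flow is constant in $s$. Therefore

$$\text{given }(A_{t+1},B_{t+1}),\quad w(s)\text{ has density }\mu_s\le\tfrac32\mu. \tag{5.4}$$

Since $\mu_1=\mu$, this proves (5.3) at time $t+1$. ∎

**Proof of Theorem 1(ii).** By linearity, assume $\bar y=0$ and $\|y\|_N=1$. Let $D_t$ be the set of the $2t$ deleted units, and put

$$Q_t(y)=h^{-1/2}\sum_{i\in A_t}y_i .$$

Each of $A_t,B_t,D_t$ is marginally uniform, and $A_t,B_t$ have at least $h/2$ elements. By (5.1),

$$\|Q_t(y)\|_2^2=\frac{(n-t)(m+t)}{(N-1)h}\le2,\qquad\Big\|\sum_{i\in D_t}y_i\Big\|_2^2\le2k. \tag{5.5}$$

*Step 1: Reduction.* It suffices to prove

$$\|Q_k(y)-Q_0(e)+\beta^\top v_0\|_2\le C\eta. \tag{5.6}$$

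Indeed,

$$\frac n{\sqrt h}\bar y_{A_k}=\frac n{n-k}Q_k(y),\qquad 
\frac m{\sqrt h}\bar y_{B_k}=-\frac m{m-k}\Big\{Q_k(y)+h^{-1/2}\sum_{i\in D_k}y_i\Big\}.$$

The ratios $n/(n-k)$ and $m/(m-k)$ are within $2k/h$ of one. Also $n\bar e_{A_0}=-m\bar e_{B_0}=\sqrt h\,Q_0(e)$, and $k/h\le\sqrt{k/h}\le\eta$. So (5.5) and (5.6) imply (2.6).

If $k<26\sqrt{hL}$, then $\eta$ is bounded below and (5.6) follows from (5.5). Assume from now on that $k\ge26\sqrt{hL}$. Then $L\le h$ and $1/k\le k/h$. Taking $c=1/(128\pi^2)$ in (2.7), the Gaussian tail bound gives, for $v\sim N(0,I_d)$,

$$\max_i\mathbb P\{|z_i(v)|>1/16\}\le2\exp\Big(-\frac1{512\,\varepsilon^2L}\Big)\le2\eta^2. \tag{5.7}$$

*Step 2: The increments of $Q_t$.* Let $\mathcal F_t$ be the history through time $t$, including $v_t$. Let $I$ be the next unit deleted from $A_t$, and put $r=|A_t|\ge2$. Summing (2.4) over $j$ gives

$$\mathbb P(I=i\mid\mathcal F_t)=\frac1r\Big\{1+\frac r{r-1}(\phi_i-\bar\phi_{A_t})\Big\}\le\frac2r .$$

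In particular $\mathbb Ey_I^2\le2$. With products of vectors taken coordinatewise,

$$\mathbb E(y_I\mid\mathcal F_t)=\bar y_{A_t}+\frac r{r-1}\big\{(\overline{y\phi})_{A_t}-\bar y_{A_t}\bar\phi_{A_t}\big\}.$$

Condition on $v_t$, which is independent of $A_t$, and apply (5.1) to $y$ and $y\phi$. Since $|\phi_i|\le1/4$,

$$\|\mathbb E(y_I\mid\mathcal F_t)-\overline{y\phi}\|_2\le Ch^{-1/2}. \tag{5.8}$$

Next consider

$$F(v)=\overline{y\phi}-\varepsilon\beta^\top v=\frac1N\sum_i y_i\,q_i(z_i(v)),\qquad q_i(z)=z\{\chi(z)-1\}-\varepsilon^2|u_i|^2\chi'(z).$$

We have $\mathbb EF(v_t)=0$, because every $\phi_i$ has Gaussian mean zero. Also $|q_i'(z)|\le C\,1\{|z|>1/16\}$. By (2.1) and Bessel's inequality,

$$|\nabla F|^2=\varepsilon^2\Big|\frac1N\sum_i y_iq_i'(z_i)u_i\Big|^2\le\frac{\varepsilon^2}N\sum_i y_i^2q_i'(z_i)^2 .$$

The Poincaré inequality and (5.7) yield $\|F(v_t)\|_2\le C\varepsilon\eta$.

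Now $Q_{t+1}-Q_t=-y_I/\sqrt h$, $\varepsilon/\sqrt h=\omega$, and $1/h\le\omega k/h\le\omega\eta$. Together with (5.8), these give

$$Q_{t+1}(y)-Q_t(y)=-\omega\beta^\top v_t+M_{t+1}+E_t, \tag{5.9}$$

where the $M_{t+1}$ are martingale differences with $\mathbb EM_{t+1}^2\le2/h$, and $\|E_t\|_2\le C\omega\eta$.

If $y$ is orthogonal to the features, then $\beta=0$. Summing (5.9) and using $k\omega=\pi/2$ gives, for the residual $e$ of any $y$,

$$\|Q_k(e)-Q_0(e)\|_2\le C\eta\|e\|_N. \tag{5.10}$$

It remains to treat $y_i=\beta^\top u_i$ with $|\beta|=1$. In this case $\max_i y_i^2\le L\le h$.

*Step 3: The increments of $v_t$.* Write $\Delta(a)=\bar a_{A_{t+1}}-\bar a_{B_{t+1}}$, and let $y\chi$ have coordinates $y_i\chi(z_i(w(s)))$. By (2.5),

$$\beta^\top\dot w(s)=\frac{\varepsilon\Delta(y\chi)}{1-(1-s)\Delta(\phi)}.$$

Since $|\Delta(\phi)|\le1/2$,

$$|\beta^\top\dot w(s)-\varepsilon\Delta(y)|\le\varepsilon|\Delta(y\chi-y)|+2\varepsilon|\Delta(y\chi)|\,|\Delta(\phi)|. \tag{5.11}$$

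By (5.4), we may bound the $L^2$ norm of the right side as if $w(s)$ were standard normal and independent of the sets, at the cost of a factor $\sqrt{3/2}$. Under that law, (5.1) and (5.7) give

$$\|\Delta(y\chi-y)\|_2\le C\eta h^{-1/2}.$$

Under the same law, (5.2) and $\max_i y_i^2\le h$ give

$$\|\Delta(y\chi)\|_4\le Ch^{-1/2},\qquad\|\Delta(\phi)\|_4\le Ch^{-1/2}.$$

So (5.11) has $L^2$ norm at most $C\omega(\eta+h^{-1/2})\le C\omega\eta$.

Furthermore, since $\bar y=0$,

$$\varepsilon\Delta(y)=\omega\Big\{h\Big(\frac1{|A_{t+1}|}+\frac1{|B_{t+1}|}\Big)Q_{t+1}(y)+\frac{\sqrt h}{|B_{t+1}|}\sum_{i\in D_{t+1}}y_i\Big\}.$$

Inside the braces, the coefficient of $Q_{t+1}(y)$ is within $2k/h$ of one. The last term has $L^2$ norm at most $C\sqrt{k/h}$ by (5.5). Also $\|Q_{t+1}(y)-Q_t(y)\|_2\le\sqrt{2/h}$. Integrating over $s\in[0,1]$, we obtain

$$\beta^\top v_{t+1}-\beta^\top v_t=\omega Q_t(y)+E_t',\qquad\|E_t'\|_2\le C\omega\eta. \tag{5.12}$$

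*Step 4: A quarter turn.* Put $\zeta_t=Q_t(y)+\mathrm i\,\beta^\top v_t\in\mathbb C$. Equations (5.9) and (5.12) give

$$\zeta_k=(1+\mathrm i\omega)^k\zeta_0+\sum_{t=0}^{k-1}(1+\mathrm i\omega)^{k-1-t}(M_{t+1}+E_t+\mathrm iE_t').$$

Every power in this display has modulus at most $\exp(k\omega^2/2)\le4$. The martingale terms contribute at most $4\sqrt{2k/h}$ in $L^2$, and the other terms in the sum contribute at most $Ck\omega\eta\le C\eta$. Finally,

$$|(1+\mathrm i\omega)^k-\mathrm i|=|(1+\mathrm i\omega)^k-\exp(\mathrm i\omega k)|\le2k\omega^2\le C/k\le C\eta .$$

Hence $\|\zeta_k-\mathrm i\zeta_0\|_2\le C\eta$. Taking real parts gives $\|Q_k(y)+\beta^\top v_0\|_2\le C\eta$. With (5.10) and linearity, this proves (5.6). ∎

### 5.2. Proofs for the Semi-supervised Estimator

**Proof of Theorem 2.** Condition on $Z_1,\dots,Z_N$. The features are then fixed, $A_0$ is uniform, and both $v$ and $-v$ are standard normal. By Theorem 1(i), each of $A_+$ and $A_-$ is conditionally uniform. Each is therefore independent of $(Z_1,\dots,Z_N)$, and the corresponding subsample is i.i.d. from $P$.

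Convexity gives (1.1). If $\|\hat\theta-\theta\|>t$, then one of the two evaluations of $T$ is farther than $t$ from $\theta$, which gives the tail bound. For the mean, $\sum_{i\le n-k}(Y_i-\theta)$ is a conditional expectation of $\sum_{i\le n}(Y_i-\theta)$. Jensen's inequality and (1.1) yield (2.8). ∎

The next lemma shows that limiting the leverage loses little.

**Lemma 1.** *The features of Section 2.3 satisfy (2.1) with $L=4(p+1)/\kappa^2$. For all $y\in\mathbb R^N$ and $M>0$, the residual in (2.2) satisfies*

$$\|e\|_N^2\le\min_{f\in W}\|y-f\|_N^2+4\sqrt\kappa\,\|y\|_N^2+\kappa M^2+\|y\,1\{|y|>M\}\|_N^2 . \tag{5.13}$$

*Moreover, $(h/n)\eta^2\le C\kappa+k/n$.*

*Proof.* The average of $|w_i|^2$ is at most $p+1$, so $|H|\le\kappa N$. After truncation and centering, the vectors have squared norm at most $4(p+1)/\kappa$. Standardizing components of variance at least $\kappa$ gives the stated $L$.

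Let $f_i=a^\top w_i$ be the projection of $y$ on $W$, so that $|a|\le\|y\|_N$. The vector $f1_{H^c}$ is the sum of three parts: a constant, a linear function of the $u_i$, and a contribution from the discarded components. The last part has norm at most $\sqrt\kappa\,|a|$. Hence

$$\|e\|_N\le\|y-f1_{H^c}\|_N+\sqrt\kappa\,\|y\|_N .$$

Also

$$\|y-f1_{H^c}\|_N^2\le\|y-f\|_N^2+\|y1_H\|_N^2\le2\|y\|_N^2 .$$

Square the first inequality and use $\|y1_H\|_N^2\le\kappa M^2+\|y1\{|y|>M\}\|_N^2$ to obtain (5.13).

If $\kappa<1$, then $L=4\kappa^2k^2/n$. So $k^2/(hL)\ge1/(4\kappa^2)$, and the exponential in (2.7) is at most $C\kappa$. The same bound is trivial if $\kappa=1$. Since $h\le n$, the last claim follows. ∎

Apply Theorem 1(ii) to both runs, conditionally on the $Z_i$. The terms $\pm\beta^\top v$ cancel. For $y_i=y(Z_i)$ with $\mathbb Ey(Z)^2<\infty$, Lemma 1 gives

$$\tfrac12(\bar y_{A_+}+\bar y_{A_-})=\bar y+\bar e_{A_0}+R,\qquad n\,\mathbb ER^2\le C(\kappa+k/n)\,\mathbb Ey(Z)^2 . \tag{5.14}$$

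**Proof of Theorem 3.** Take $y_i=Y_i-\theta$. By Theorem 1(i), $\mathbb E(\hat\theta-\theta\mid Z_1,\dots,Z_N)=\bar y$. Thus

$$n\,\mathbb E(\hat\theta-\theta)^2=\frac nN\sigma_Y^2+n\,\mathbb E(\bar e_{A_0}+R)^2 .$$

By (5.1), $n\,\mathbb E\bar e_{A_0}^2=\frac m{N-1}\mathbb E\|e\|_N^2$. This is at most $\sigma_Y^2$, and also at most $\frac mN\mathbb E\|e\|_N^2+\sigma_Y^2/n$. By (5.14) and the Cauchy–Schwarz inequality, the terms involving $R$ contribute at most $C\sigma_Y^2(\sqrt\kappa+\sqrt{k/n})$.

Finally, $\mathbb E\min_{f\in W}\|y-f\|_N^2\le\tau^2$, since any fixed coefficients give an element of $W$. Taking expectations in (5.13) with $M=\kappa^{-1/4}\sigma_Y$ proves (2.9). In the stated asymptotic regime $\kappa\to0$, and the last assertion follows. ∎

**Proof of Theorem 4.** We argue coordinatewise. By Theorem 2, the remainder in (3.1) has the same distribution on each subsample as on an i.i.d. sample of size $n-k$. Therefore

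$$\hat\theta-\theta=\tfrac12(\bar y_{A_+}+\bar y_{A_-})+o_P(n^{-1/2}),\qquad y_i=\psi(Z_i).$$

Let $\Pi$ be the orthogonal projection in $\mathbb R^N$ onto the span of the constant and the features. Write $\xi$ also for the vector $(\xi(X_i))_{i\le N}$. We claim that

$$\mathbb E\|\Pi y-\xi\|_N^2\to0 . \tag{5.15}$$

Given the covariates, the coordinates of $y-\xi$ are independent and centered. The diagonal entries of $\Pi$ are at most $(1+L)/N$. So

$$\mathbb E\|\Pi(y-\xi)\|_N^2\le\frac{1+L}N\,\mathbb E\psi^2\to0,$$

because $L=4\kappa^2k^2/n=o(n)$. Next apply (5.13) to $\xi$ with $M=\kappa^{-1/4}$. The expectation of the first term tends to zero by density of the span of the $f_j$. The expectations of the other terms tend to zero because $\kappa\to0$ and $\mathbb E\xi^2<\infty$. This proves (5.15).

Since $e=y-\Pi y$,

$$\bar y+\bar e_{A_0}=\bar y_{A_0}-\big\{(\overline{\Pi y})_{A_0}-\overline{\Pi y}\big\}.$$

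By (5.1) and (5.15), replacing $\Pi y$ by $\xi$ in the braces causes an error that is $o(n^{-1/2})$ in $L^2$. With (5.14), this gives (3.2).

The labeled and unlabeled sums in (3.2) are independent, and $\psi-\xi$ is uncorrelated with $\xi$. The central limit theorem gives the limit $N(0,V)$. For the sample mean the remainder in (3.1) vanishes, so (3.2) holds in $L^2$ and the risk converges. ∎

**Proof of Corollary 1.** By Theorem 1(ii), Lemma 1 and (3.1),

$$\frac{\sqrt n}2\{T(Z_{A_-})-T(Z_{A_+})\}=\sqrt{m/N}\,\beta^\top v+o_P(1).$$

By (5.15), $|\beta|^2=\|\Pi y-\bar y\|_N^2\to\operatorname{Var}\xi$ in probability. Given the $Z_i$ and $A_0$, the $J$ repetitions are i.i.d., and their conditional law converges weakly in probability to $N(0,(1-\rho)\operatorname{Var}\xi)$. The absolute value of this limit has a unique median, so $\hat a^2\to(1-\rho)\operatorname{Var}\xi$ in probability. Since $\mathbb E\psi^2-(1-\rho)\operatorname{Var}\xi=V$, Slutsky's theorem completes the proof. ∎

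### 5.3. Proofs for the Lower Bounds and the Application

**Proof of Theorem 5.** (i) Fix $j$ and a vector of $n$ labels with exactly $s$ entries equal to $j$. Use the convex loss $\ell(a)=(a_j-s/(n-k))_+$. Let $\Lambda$ be the expectation of $\ell(\tilde\theta)$ when these labels are inserted, the covariates are i.i.d. from $P_X$, and any randomization is averaged out.

Consider the distribution under which $Y$ is independent of $X$, with $P(Y=j)=\delta$ and all other values equally likely. The number $\Lambda$ does not depend on $\delta$. Safety implies

$$\delta^s\Big(\frac{1-\delta}p\Big)^{n-s}\Lambda\le\mathbb E\,\ell(T_{n-k})\le\mathbb P\{\mathrm{Bin}(n-k,\delta)>s\}\le\binom{n-k}{s+1}\delta^{s+1}.$$

Dividing by $\delta^s$ and letting $\delta\downarrow0$ gives $\Lambda=0$. There are finitely many label vectors. So, outside one null set of covariates and randomization, the claimed bound holds for all of them. It therefore holds almost surely under any conditional law of $Y$ given $X$.

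(ii) Put $\xi(X)=P(Y=1\mid X)-\theta_1$. The expansion (3.2) gives

$$\sqrt n(\tilde\theta_1-S_1/n)=-\sqrt n(\bar\xi_{A_0}-\bar\xi)+o_P(1)\to N(0,(1-\rho)\operatorname{Var}\xi).$$

This limit is unbounded above. By (i), the left side is at most $\sqrt n\,k/(n-k)$. That quantity would stay bounded along any subsequence with $k=O(\sqrt n)$, so no such subsequence exists.

(iii) Each $S_j$ is binomial with mean $n/(p+1)$ and standard deviation $\varsigma=\sqrt{np}/(p+1)$. Put $G_n=\{n/(p+1)-S_0\}/\varsigma$. By (i),

$$\mathbb E|\tilde\theta-\theta|^2\ge(p+1)\,\mathbb E\Big(\frac1{p+1}-\frac{S_0}{n-k}\Big)_+^2
=\frac{(p+1)\varsigma^2}{(n-k)^2}\,\mathbb E\Big(G_n-\frac k{\sqrt{np}}\Big)_+^2 .$$

The risk of $T_n$ is $(p+1)\varsigma^2/n^2$. Since $p=o(n)$, $G_n$ converges in distribution to $G$, and Fatou's lemma gives the lower bound.

For the converse, the standardized cell indicators have $|u_i|^2=N/N_{X_i}-1$, where $N_x$ is the pooled count of cell $x$. Take $L=\max(1,\max_i|u_i|^2)$. As $N\ge n^2$, Chernoff's bound and a union bound show that $L\le2(p+1)\le4p$ with probability tending to one.

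Apply Theorem 1(ii) to each response indicator $1\{Y_i=j\}$. Its residual is zero, and the finite population variances of these indicators sum to at most one. Hence

$$\mathbb E|\hat\theta-\theta|^2\le\frac1N+\frac Cn\,\mathbb E\eta^2 .$$

Here $h/n\to1$ and $k/h\to0$, while $\mathbb E|T_n-\theta|^2\ge1/(2n)$. The upper bound follows from (2.7). ∎

**Proof of Theorem 6.** By Theorem 1(i), each pair $(A_\pm,B_\pm)$ has exactly the assignment distribution of the smaller experiment. The outcomes required by $T$ are observed, because $A_\pm\subset A_0$ and $B_\pm\subset B_0$. Convexity gives the risk comparison, and unbiasedness of the difference in means is inherited.

Apply the first identity in (2.6) to $y^1$ and the second to $y^0$, and average over the two runs. The terms linear in $v$ cancel. Since $\sqrt h/n$ and $\sqrt h/m$ are both at most $h^{-1/2}$, the remainders satisfy the stated bound. ∎
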